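\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Ultimate Independence Ratio of Odd Wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{ultimate independence ratio} of a graph is the limit of the independence ratios of its Cartesian powers. An \emph{odd wheel} consists of an odd cycle and one further vertex joined to the whole cycle. Hahn, Hell and Poljak (On the ultimate independence ratio of a graph. \emph{European J. Combin.}, 16:253--261, 1995) conjectured that every odd wheel has ultimate independence ratio $1/4$. This has been open for every odd wheel other than $K_4$, and the known upper bounds tend to $1/3$ as the wheel grows. Here we prove the conjecture, and show that the limit is approached exponentially fast. We pull independent sets back to the cubes that map into a power of the wheel, and count the eigenvectors that they support. The cubes are weighted by indeterminates over the field of order two. It follows that every graph with ultimate independence ratio greater than $1/4$ is locally bipartite, as is every normal Cayley graph with independence ratio greater than $1/4$.
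\end{abstract}

\section{Introduction}

The \emph{independence ratio} $i(X)$ of a graph $X$ is the largest proportion of its vertices that can lie in an independent set. Write $X^n$ for the Cartesian product of $n$ copies of $X$. Hell, Yu and Zhou~\cite{HYZ} showed that $i(X^n)$ is non-increasing in $n$, and called
\[
I(X)=\lim_{n\to\infty} i(X^n)
\]
the \emph{ultimate independence ratio} of $X$. Unlike $i(X)$, this parameter behaves like the reciprocal of a chromatic number. Hahn, Hell and Poljak~\cite{HHP} proved that it is monotone under graph homomorphisms, and that it lies between the reciprocals of the chromatic number and the fractional chromatic number. Zhu~\cite{Zhu} found a graph for which it equals neither.

These bounds determine $I(X)$ whenever the clique number and chromatic number of $X$ agree, but otherwise exact values are hard to come by. The smallest graph that has resisted all attempts is a wheel. The \emph{wheel} $W_m$ is obtained from a cycle of length $m$ by adding a vertex adjacent to every vertex of the cycle. For even $m$ it is $3$-colorable and $I(W_m)=1/3$. For odd $m\ge5$ it needs four colors, although its largest clique is a triangle and its fractional chromatic number tends to $3$ as $m$ grows. Hahn, Hell and Poljak predicted that the chromatic number wins.

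\begin{conj}[Hahn, Hell and Poljak~\cite{HHP}]\label{conj:wheel}
If $m\ge 3$ is odd, then $I(W_m)=1/4$.
\end{conj}

They showed that $I(W_5)\le 11/41$. No improvement was found for thirty years, until Clow, Kumar and Pragada~\cite{CKP} lowered this to $1019/3888\approx0.2621$ with the help of a computer. The same authors gave bounds for the longer odd wheels, but these tend to $1/3$.

We prove Conjecture~\ref{conj:wheel}. More precisely, we show in Theorem~\ref{thm:main} that for every odd $m\ge3$ and every $n\ge1$,
\[
\frac14\ \le\ i(W_m^{\,n})\ \le\ \frac14+\frac12\left(1-\frac1{m(m+1)}\right)^{n-1}.
\]
The proof uses only linear algebra and requires no computation.

Our use of cubes is reminiscent of the Covering Cube Theorem of Man\v{c}inska, Pivotto, Roberson and Royle~\cite{MPRR}. They constrain the core of a cubelike graph by mapping a cube onto it and lifting its eigenvectors to the cube, whose spectrum is known. A power of a wheel is not covered by one cube, so their theorem does not apply, but many cubes map into it. Choosing one spoke in each factor gives a map from the $n$-cube into $W_m^{\,n}$, and we lift a pair of independent sets along all of these maps at once. If the two sets together fill more than half of the cube, then they support many eigenvectors of a suitably weighted cube. On the other hand, we show that each odd wheel in the product destroys a fixed proportion of these eigenvectors.

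Two known ideas are used. The first half of the argument is a form of the dimension count in Huang's proof of the Sensitivity Conjecture~\cite{Huang}, weighted versions of which were given by Karasev~\cite{Karasev} and Mathews~\cite{Mathews}. For the second half we take the weights to be indeterminates in characteristic two, so that no nonzero vector is orthogonal to itself. Generic anisotropy of this kind was used by Papadakis and Petrotou~\cite{PP} in their work on simplicial spheres.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $u\sim v$ when $u$ and $v$ are adjacent, and we use $\alpha(X)$ and $\chi(X)$ for the independence number and chromatic number of $X$. Thus $i(X)=\alpha(X)/|V(X)|$. A graph is \emph{locally bipartite} if the neighborhood of each vertex induces a bipartite graph.

\paragraph{Homomorphisms and products.}
A \emph{homomorphism} from $X$ to $Y$ is a map $V(X)\to V(Y)$ that sends edges to edges, and $X\to Y$ means that one exists. Preimages of independent sets under homomorphisms are independent. The \emph{Cartesian power} $X^n$ has vertex set $V(X)^n$. Two tuples are adjacent if they differ in exactly one coordinate and their entries there are adjacent in $X$. We take $X^0$ to be a single vertex. If $c$ is a proper coloring of $X$ with colors in $\ZZ_k$, then $c(x_1)+\dots+c(x_n)$ is a proper coloring of $X^n$. Hence $i(X^n)\ge1/\chi(X)$ for all $n$.

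\paragraph{Fractional colorings.}
The \emph{fractional chromatic number} $\chi_f(X)$ is the least value of $1/p$ for which there is a random independent set of $X$ containing each vertex with probability at least $p$. By discarding vertices at random we can make each of these probabilities exactly $p$. Taking expectations shows that $i(X)\ge1/\chi_f(X)$.

\paragraph{Wheels and cubes.}
From now on $m\ge3$ is odd and $W=W_m$. The vertices of $W$ are the \emph{hub} $h$ and the \emph{rim} vertices $r\in\ZZ_m$. Its edges are the \emph{spokes} $\{h,r\}$ and the \emph{rim edges} $\{r,r+1\}$. For a tuple $y$ of vertices of $W$, let $\eta(y)$ be the number of its entries that equal $h$.

The \emph{cube} $Q_d$ has vertex set $\ZZ_2^d$, with $x\sim x+e_j$ for each standard basis vector $e_j$. We identify $Q_d$ with its vertex set, and when an element of $\ZZ_2$ appears as an exponent we read it as the integer $0$ or $1$.

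\paragraph{Normal Cayley graphs.}
Let $\Gamma$ be a finite group and let $C\subseteq\Gamma\setminus\{1\}$ be closed under inverses. The \emph{Cayley graph} $\mathrm{Cay}(\Gamma,C)$ has vertex set $\Gamma$, with $a\sim b$ when $ba^{-1}\in C$. It is \emph{normal} if $C$ is also closed under conjugation, as it always is when $\Gamma$ is abelian.

\section{First Observations}

We first collect what is known about the problem, and then explain why two natural lines of attack cannot succeed.

\subsection{Previous results}

The basic properties of $I(X)$ are as follows. We need them only for the applications in Section~\ref{sec:apps}.

\begin{lemma}[Hahn, Hell and Poljak~\cite{HHP}]\label{lem:hhp}
If $X\to Y$, then $I(Y)\le I(X)$. Moreover $1/\chi(X)\le I(X)\le1/\chi_f(X)$ for every graph $X$.
\end{lemma}

As $I(X)=I(X^n)$, the upper bound can be applied to any power of $X$. The bound $11/41$ for $W_5$ comes from $\chi_f(W_5^2)=41/11$. Clow, Kumar and Pragada~\cite{CKP} work instead with independent sets in $W^n\cart K_3$ for small $n$. Besides their bound for $W_5$, they prove that
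\[
I(W_{2t+1})\le\frac{4t^2+6t}{3(2t+2)^2}\qquad\text{for }t\ge3,
\]
and they improve on this by computer for $3\le t\le 7$. For example, they obtain $I(W_7)\le9/32$.

\subsection{Two false leads}\label{subsec:false}

\paragraph{False lead 1: A fixed power is enough.}
One might hope to find a single exponent $n$ that works for all odd wheels. Delete one rim vertex from each factor of $W^n$, choosing these vertices independently and uniformly. What remains of each factor is $3$-colorable, so the same is true of the product. A random color class of this product contains any given vertex of $W^n$ with probability at least $\frac13(1-1/m)^n$. Therefore
\begin{equation}\label{eq:slow}
\chi_f(W^n)\le 3\left(1-\frac1m\right)^{-n}.
\end{equation}
For fixed $n$ the right side tends to $3$ as $m$ grows. So any bound that stays away from $1/3$ must use a number of factors at least proportional to $m$.

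\paragraph{False lead 2: An odd wheel can stand in for $K_4$.}
A vertex-transitive graph containing $K_4$ has independence ratio at most $1/4$. One might hope for a similar averaging argument with an odd wheel in place of $K_4$. However, the Kneser graph $K(7,2)$ is vertex transitive and has independence ratio $2/7$, while each of its neighborhoods is a Petersen graph and so contains a $5$-cycle. Symmetry is therefore not enough, and we must use the $4$-cycles formed by edges from different factors. This is the job that the cubes will do.

\section{The Generic Cube}

In this section we attach an indeterminate weight to each direction of the cube. Let $d\ge0$, and let $\KK=\KK_d=\mathbb{F}_2(s_1,\dots,s_d)$ be the field of rational functions in $d$ variables over the field of order two. We work in the vector space of all functions $Q_d\to\KK$. For $A\subseteq Q_d$, let $\KK^A$ be the subspace of functions that vanish outside $A$. It has dimension $|A|$.

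\begin{definition}
For $x\in Q_d$ put $s^x=s_1^{x_1}\cdots s_d^{x_d}$. For $f,g\colon Q_d\to\KK$ define
\[
\ip fg=\sum_{x\in Q_d}s^xf(x)g(x).
\]
For $1\le j\le d$, define a linear operator $M_j$ by
\[
(M_jf)(x)=\begin{cases}s_j\,f(x+e_j)&\text{if }x_j=0,\\ f(x+e_j)&\text{if }x_j=1.\end{cases}
\]
The \emph{generic adjacency operator} of $Q_d$ is $D=D_d=M_1+\dots+M_d$, where $D_0=0$. We also put $\sigma=s_1+\dots+s_d$.
\end{definition}

The form $\ip\cdot\cdot$ is symmetric and nondegenerate. If $A$ and $B$ are disjoint, then $\KK^A$ is orthogonal to $\KK^B$. Note also that $\sigma\ne0$ whenever $d\ge1$.

\begin{lemma}\label{lem:D}
For all $f,g\colon Q_d\to\KK$ we have
\[
\ip{Df}g=\ip f{Dg},\qquad D^2f=\sigma f,\qquad \ip{Df}{Dg}=\sigma\ip fg.
\]
If $A$ is an independent set of $Q_d$, then $\KK^A$ is orthogonal to $D\KK^A$.
\end{lemma}
\begin{proof}
Grouping the vertices into edges in direction $j$ gives
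\[
\ip{M_jf}g=\sum_{x:\,x_j=0}s^xs_j\bigl(f(x+e_j)g(x)+f(x)g(x+e_j)\bigr).
\]
This is symmetric in $f$ and $g$, which proves the first identity. The coefficient in the definition of $M_j$ depends only on $x_j$, so the operators $M_j$ commute, and $M_j^2f=s_jf$. In characteristic two the cross terms in $(M_1+\dots+M_d)^2$ cancel in pairs, and the second identity follows. The third is a consequence of the first two. Finally, if $f\in\KK^A$, then $Df$ is supported on vertices having a neighbor in $A$. When $A$ is independent, none of these lies in $A$.
\end{proof}

The reason for using indeterminates is that they make the form anisotropic. This is a standard fact, and the proof is short.

\begin{lemma}\label{lem:aniso}
If $\ip ff=0$, then $f=0$.
\end{lemma}
\begin{proof}
After multiplying $f$ by a common denominator, we may assume that each $f(x)$ is a polynomial. In characteristic two, every monomial in the square of a polynomial has all of its exponents even. So every monomial of $s^xf(x)^2$ has exponent vector congruent to $x$ modulo $2$. Terms of $\sum_x s^xf(x)^2$ belonging to different vertices $x$ therefore have no monomial in common, and the sum vanishes only if every term does.
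\end{proof}

\section{Pair Spaces}

We now associate two subspaces with each pair of subsets of the cube.

\begin{definition}
For $A,B\subseteq Q_d$, the \emph{pair space} of $(A,B)$ is
\[
P(A,B)=\{f\in\KK^A: Df\in\KK^B\},
\]
and its dimension over $\KK$ is denoted by $k(A,B)$. We also put
\[
L(A,B)=D\KK^A+\KK^B.
\]
\end{definition}

If $f\in P(A,B)$, then after adjoining $\sqrt\sigma$ to the field, the function $\sqrt\sigma f+Df$ is supported on $A\cup B$ and is multiplied by $\sqrt{\sigma}$ under $D$. So for disjoint sets one may think of $k(A,B)$ as counting eigenvectors supported on $A\cup B$. Our first lemma says that there are many of them as soon as $A\cup B$ is bipartite and fills more than half of the cube.

\begin{lemma}\label{lem:lower}
Let $d\ge1$, and let $A$ and $B$ be disjoint independent sets of $Q_d$. Then
\[
k(A,B)\ge|A|+|B|-2^{d-1}.
\]
\end{lemma}
\begin{proof}
Since $D^2$ is multiplication by $\sigma\ne0$, the operator $D$ is invertible and $P(A,B)=\KK^A\cap D\KK^B$. Let $U=\KK^A+D\KK^B$, so that
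\[
k(A,B)=|A|+|B|-\dim U\qquad\text{and}\qquad DU=D\KK^A+\KK^B.
\]
We claim that $U$ is orthogonal to $DU$. As $A$ and $B$ are independent, Lemma~\ref{lem:D} gives $\KK^A\perp D\KK^A$ and $D\KK^B\perp\KK^B$. As they are disjoint, we have $\KK^A\perp\KK^B$, and then $D\KK^B\perp D\KK^A$ by Lemma~\ref{lem:D}. This proves the claim. The form is nondegenerate, so $2\dim U=\dim U+\dim DU\le2^d$.
\end{proof}

The next lemma describes what happens to a pair space when a new direction is added. We view $Q_{d+1}$ as two copies of $Q_d$, according to the value of the last coordinate. For $A\subseteq Q_{d+1}$ and $\varepsilon\in\{0,1\}$, let $A_\varepsilon=\{x\in Q_d:(x,\varepsilon)\in A\}$.

\begin{lemma}\label{lem:stack}
Let $d\ge0$ and $A,B\subseteq Q_{d+1}$. Then
\[
k(A,B)\le\dim\bigl(P(A_0,B_0)\cap L(A_1,B_1)\bigr)+k(A_1,B_1).
\]
Here the left side is a dimension over $\KK_{d+1}$, and the terms on the right are dimensions over $\KK_d$.
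\end{lemma}
\begin{proof}
Write $\KK=\KK_d$, $D=D_d$ and $s=s_{d+1}$, so that $\KK_{d+1}=\KK(s)$. A function on $Q_{d+1}$ is a pair $(f_0,f_1)$ of functions on $Q_d$, and
\[
D_{d+1}(f_0,f_1)=(Df_0+sf_1,\ Df_1+f_0).
\]
So $P(A,B)$ is the solution space of the following linear system, whose unknowns are the values of $f_0$ on $A_0$ and of $f_1$ on $A_1$ (all other values being zero):
\[
(Df_0+sf_1)(x)=0\ \text{ for }x\notin B_0,\qquad (Df_1+f_0)(x)=0\ \text{ for }x\notin B_1.
\]
The matrix of this system has entries in $\KK[s]$. Setting $s=0$ cannot increase its rank, since a minor that is the zero polynomial remains zero. Hence $k(A,B)$ is at most the dimension over $\KK$ of the space
\[
S=\{(f_0,f_1)\in\KK^{A_0}\times\KK^{A_1}: Df_0\in\KK^{B_0}\text{ and }Df_1+f_0\in\KK^{B_1}\}.
\]
If $(f_0,f_1)\in S$, then the first condition says that $f_0\in P(A_0,B_0)$, and the second implies that $f_0\in L(A_1,B_1)$. The kernel of the projection $(f_0,f_1)\mapsto f_0$ on $S$ is $\{0\}\times P(A_1,B_1)$. The result follows from the rank--nullity theorem.
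\end{proof}

Thus an element of $P(A_0,B_0)$ can survive in the larger cube only if it lies in $L(A_1,B_1)$. In a wheel there are $m$ ways to leave the hub, and we now show that no nonzero vector survives all of them. This is the only place where we use the oddness of $m$ in an essential way.

\begin{lemma}\label{lem:odd}
Let $d\ge0$, and let $A_r,B_r\subseteq Q_d$ for $r\in\ZZ_m$. Suppose that
\[
A_r\cap A_{r+1}=\varnothing\qquad\text{and}\qquad B_r\cap B_{r+1}=\varnothing
\]
for every $r$. Then $\bigcap_{r\in\ZZ_m}L(A_r,B_r)=\{0\}$.
\end{lemma}
\begin{proof}
Let $f$ lie in the intersection. For each $r$, write $f=Da_r+b_r$ with $a_r\in\KK^{A_r}$ and $b_r\in\KK^{B_r}$. By the hypothesis and Lemma~\ref{lem:D},
\[
\ip{b_r}{b_{r+1}}=0\qquad\text{and}\qquad\ip{Da_r}{Da_{r+1}}=\sigma\ip{a_r}{a_{r+1}}=0.
\]
Put $q_r=\ip{b_r}f$. Expanding $f$ with the index $r+1$ in $q_r$, and with the index $r$ in $q_{r+1}$, we find
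\[
q_r=\ip{b_r}{Da_{r+1}}\qquad\text{and}\qquad q_{r+1}=\ip{b_{r+1}}{Da_r}.
\]
Therefore
\[
\ip ff=\ip{Da_r+b_r}{Da_{r+1}+b_{r+1}}=q_r+q_{r+1}.
\]
Summing over $r\in\ZZ_m$ gives $m\ip ff=2\sum_rq_r=0$. As $m$ is odd and the characteristic is two, $\ip ff=0$. So $f=0$ by Lemma~\ref{lem:aniso}.
\end{proof}

The lemma would be false with the ordinary adjacency operator over $\mathbb{F}_2$. For instance, in $Q_2$ that operator sends the indicator functions of $00$ and of $11$ to the indicator function $f$ of $\{01,10\}$. Taking $m=3$, $A_0=\{00\}$, $A_1=\{11\}$ and $B_2=\{01,10\}$, with the other three sets empty, would put $f$ in all three spaces.

\section{The Spoke Cube Theorem and the Density Bound}

We are ready to lift independent sets from $W^n$ to cubes. Let $0\le d\le n$, let $\rho=(\rho_1,\dots,\rho_d)\in\ZZ_m^d$ be a list of rim vertices, and let $y\in V(W)^{n-d}$. Define $\varphi_{\rho,y}\colon Q_d\to W^n$ by
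\[
\varphi_{\rho,y}(x)=(w_1,\dots,w_d,y),\qquad\text{where }
w_j=\begin{cases}h&\text{if }x_j=0,\\ \rho_j&\text{if }x_j=1.\end{cases}
\]
This is an injective homomorphism, and we call its image a \emph{spoke cube}. There are $m^n$ spoke cubes of dimension $n$, and a vertex $w$ lies in exactly $m^{\eta(w)}$ of them. Counting the vertices with this multiplicity leads to the probability measure
\[
\mu(w)=\frac{m^{\eta(w)}}{(2m)^n}
\]
on $V(W^n)$. Under $\mu$ the coordinates are independent, and each is the hub with probability $1/2$ and otherwise a uniform rim vertex. We will also need the smaller measure
\[
\nu(w)=\frac{(m-1)^{\eta(w)}}{(2m)^n},
\]
whose total mass is $\theta^n$, where $\theta=1-\frac1{2m}$.

To see what to expect, take $n=1$. Let $A$ be a largest independent set of the rim and let $B=\{h\}$. Then $\mu(A)+\mu(B)=\frac12+\frac{m-1}{4m}$, which is well above $1/2$. However, the excess over $1/2$ is exactly $\nu(A)$. The Spoke Cube Theorem says that $\nu(A)$ bounds the excess in every dimension.

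\begin{theorem}\label{thm:spoke}
Let $n\ge1$, and let $A$ and $B$ be disjoint independent sets of $W^n$. Then
\[
\mu(A)+\mu(B)\le\frac12+\nu(A).
\]
\end{theorem}
\begin{proof}
For $\rho$ and $y$ as above, let $A_{\rho,y}$ and $B_{\rho,y}$ be the preimages of $A$ and $B$ under $\varphi_{\rho,y}$. These are disjoint independent sets of $Q_d$. Write $k(\rho;y)=k(A_{\rho,y},B_{\rho,y})$, and define
\[
T_d=\sum_{\rho\in\ZZ_m^d}\ \sum_{y\in V(W)^{n-d}}(m-1)^{\eta(y)}\,k(\rho;y).
\]
We will show that $T_{d+1}\le T_d$ for $0\le d<n$, and then compare $T_n$ with $T_0$.

Fix $\rho\in\ZZ_m^d$ and $y\in V(W)^{n-d-1}$. Put
\[
P=P\bigl(A_{\rho,(h,y)},B_{\rho,(h,y)}\bigr)\qquad\text{and}\qquad
L_r=L\bigl(A_{\rho,(r,y)},B_{\rho,(r,y)}\bigr)\quad\text{for }r\in\ZZ_m.
\]
The map $\varphi_{(\rho,r),y}$ restricts to $\varphi_{\rho,(h,y)}$ on the half of $Q_{d+1}$ with last coordinate $0$, and to $\varphi_{\rho,(r,y)}$ on the other half. So Lemma~\ref{lem:stack} gives
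\begin{equation}\label{eq:step}
k\bigl((\rho,r);y\bigr)\le\dim(P\cap L_r)+k\bigl(\rho;(r,y)\bigr).
\end{equation}
For every $x\in Q_d$, the vertices $\varphi_{\rho,(r,y)}(x)$ and $\varphi_{\rho,(r+1,y)}(x)$ are adjacent in $W^n$. As $A$ is independent, the sets $A_{\rho,(r,y)}$ and $A_{\rho,(r+1,y)}$ are therefore disjoint, and the same holds for $B$. By Lemma~\ref{lem:odd}, the $m$ subspaces $P\cap L_r$ of $P$ have trivial intersection. Their codimensions in $P$ must then sum to at least $\dim P$, which is to say that
\[
\sum_{r\in\ZZ_m}\dim(P\cap L_r)\le(m-1)\dim P.
\]
Summing~\eqref{eq:step} over $r$, we obtain
\[
\sum_{r\in\ZZ_m}k\bigl((\rho,r);y\bigr)\le(m-1)\,k\bigl(\rho;(h,y)\bigr)+\sum_{r\in\ZZ_m}k\bigl(\rho;(r,y)\bigr).
\]
Multiplying by $(m-1)^{\eta(y)}$ and summing over $\rho$ and $y$ gives $T_{d+1}\le T_d$.

When $d=0$ the cube is a single vertex and $D=0$. So the pair space attached to $y\in V(W^n)$ has dimension $1$ if $y\in A$, and dimension $0$ otherwise. Thus
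\[
T_0=\sum_{y\in A}(m-1)^{\eta(y)}=(2m)^n\,\nu(A).
\]
When $d=n$ the tuple $y$ is empty, and we omit it from the notation. Lemma~\ref{lem:lower} gives
\[
T_n\ge\sum_{\rho\in\ZZ_m^n}\bigl(|A_\rho|+|B_\rho|-2^{n-1}\bigr)
=\sum_{w\in A\cup B}m^{\eta(w)}-m^n2^{n-1}
=(2m)^n\Bigl(\mu(A)+\mu(B)-\frac12\Bigr).
\]
Since $T_n\le T_0$, the theorem follows.
\end{proof}

The measure $\mu$ gives the hub far more than its share of the weight, but this is easily corrected. We call the resulting statement the \emph{density bound}.

\begin{corollary}\label{cor:density}
Let $n\ge0$, and let $A$ and $B$ be disjoint independent sets of $W^n$. Then
\[
\frac{|A|+|B|}{(m+1)^n}\le\frac12+\left(1-\frac1{m(m+1)}\right)^n.
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:spoke}, the union of two disjoint independent sets of $W^\ell$ has $\mu$-measure at most $\frac12+\theta^\ell$. This is trivially true for $\ell=0$ as well.

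Choose a random vertex $w$ of $W^n$ in the following way. First choose $J\subseteq\{1,\dots,n\}$ by including each index independently with probability $\beta=2/(m+1)$. Then choose the coordinates in $J$ according to $\mu$, and let the others be independent uniform rim vertices. The coordinates of $w$ are independent. Each equals $h$ with probability $\beta/2=1/(m+1)$, and the rim vertices are equally likely. So $w$ is uniformly distributed.

Condition on $J$ and on the coordinates outside $J$. The corresponding sections of $A$ and $B$ are disjoint independent sets of $W^{|J|}$, so the conditional probability that $w\in A\cup B$ is at most $\frac12+\theta^{|J|}$. Finally, the expected value of $\theta^{|J|}$ is
\[
(1-\beta+\beta\theta)^n=\left(1-\frac1{m(m+1)}\right)^n.\qedhere
\]
\end{proof}

We can now prove Conjecture~\ref{conj:wheel}.

\begin{theorem}\label{thm:main}
If $m\ge3$ is odd and $n\ge1$, then
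\[
\frac14\le i(W_m^{\,n})\le\frac14+\frac12\left(1-\frac1{m(m+1)}\right)^{n-1}.
\]
In particular, $I(W_m)=1/4$.
\end{theorem}
\begin{proof}
The lower bound holds because $W$ is $4$-colorable. For the upper bound, let $S$ be an independent set of $W^n$. For each $v\in V(W)$, let $S_v=\{w\in V(W^{n-1}):(w,v)\in S\}$. Every $S_v$ is independent, and $S_u\cap S_v=\varnothing$ whenever $u\sim v$. The $(m+1)/2$ edges
\[
\{h,0\},\ \{1,2\},\ \dots,\ \{m-2,m-1\}
\]
form a perfect matching of $W$. Applying Corollary~\ref{cor:density} to $S_u$ and $S_v$ for each of these edges $\{u,v\}$, we get
\[
|S|\le\frac{m+1}2\,(m+1)^{n-1}\left(\frac12+\left(1-\frac1{m(m+1)}\right)^{n-1}\right).
\]
Dividing by $(m+1)^n$ completes the proof.
\end{proof}

\subsection{The fractional chromatic number}

A fractional coloring treats all vertices alike, so here there is no need to change the measure, and the convergence is faster.

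\begin{corollary}\label{cor:frac}
If $m\ge3$ is odd and $n\ge1$, then
\[
\chi_f(W_m^{\,n+1})\ge4-2\left(1-\frac1{2m}\right)^n.
\]
\end{corollary}
\begin{proof}
Let $p=1/\chi_f(W^{n+1})$, and let $S$ be a random independent set of $W^{n+1}$ that contains each vertex with probability exactly $p$. Fix an edge $\{u,v\}$ of $W$, and apply Theorem~\ref{thm:spoke} to the sections $S_u,S_v\subseteq V(W^n)$. Taking expectations gives $2p\le\frac12+p\,\theta^n$, and hence $1/p\ge4-2\theta^n$.
\end{proof}

Together with~\eqref{eq:slow}, this shows that for each fixed $c\in(3,4)$, the least $n$ with $\chi_f(W_m^{\,n})\ge c$ is of order $m$. So the number of factors that our argument uses is optimal up to a constant.

\section{Graphs Containing Odd Wheels}\label{sec:apps}

A graph fails to be locally bipartite exactly when it contains an odd wheel. Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:hhp} therefore gives the following.

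\begin{corollary}\label{cor:local}
If $X$ is not locally bipartite, then $I(X)\le1/4$. If in addition $X$ is $4$-colorable, then $I(X)=1/4$.
\end{corollary}

This determines the ultimate independence ratio of every planar triangulation.

\begin{corollary}
Let $X$ be a planar triangulation with at least four vertices. Then $I(X)=1/3$ if all degrees of $X$ are even, and $I(X)=1/4$ otherwise.
\end{corollary}
\begin{proof}
If all degrees are even, then $X$ is $3$-colorable by a classical theorem of Heawood. It also contains a triangle, so Lemma~\ref{lem:hhp} gives $I(X)=1/3$. Otherwise the neighbors of a vertex of odd degree span an odd cycle. By the Four Color Theorem and Corollary~\ref{cor:local}, we then have $I(X)=1/4$.
\end{proof}

We saw in Section~\ref{subsec:false} that a vertex-transitive graph containing an odd wheel can have independence ratio greater than $1/4$. This cannot happen for a normal Cayley graph. The reason is that every Cartesian power of such a graph maps back to the graph, a fact that underlies the work of Larose, Laviolette and Tardif~\cite{LLT} on hom-idempotent graphs.

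\begin{corollary}\label{cor:cayley}
Let $Z$ be a normal Cayley graph. If $W_m\to Z$ for some odd $m\ge3$, then $\alpha(Z)\le|V(Z)|/4$.
\end{corollary}
\begin{proof}
Let $Z=\mathrm{Cay}(\Gamma,C)$, let $\psi$ be a homomorphism from $W$ to $Z$, and define $\Psi(w)=\psi(w_1)\cdots\psi(w_n)$ for $w\in V(W^n)$. If $w$ and $w'$ are adjacent and differ in coordinate $j$, then $\Psi(w')\Psi(w)^{-1}$ is a conjugate of $\psi(w_j')\psi(w_j)^{-1}\in C$. So $\Psi$ is a homomorphism from $W^n$ to $Z$.

Let $S$ be a largest independent set of $Z$ and let $g\in\Gamma$ be uniformly random. Then $Sg$ is independent, and it contains each element of $\Gamma$ with probability $i(Z)$. Hence $\Psi^{-1}(Sg)$ is an independent set of $W^n$ of expected density $i(Z)$. It follows that $i(Z)\le i(W^n)$ for all $n$, and so $i(Z)\le1/4$ by Theorem~\ref{thm:main}.
\end{proof}

For abelian groups, this is a statement about difference sets.

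\begin{corollary}
Let $S$ be a subset of a finite abelian group $\Gamma$ with $|S|>|\Gamma|/4$. Let $m\ge3$ be odd, and let $g_r\in\Gamma$ for $r\in\ZZ_m$. Then $S-S$ contains $g_r$ or $g_{r+1}-g_r$ for some $r$.
\end{corollary}
\begin{proof}
The set $S$ is independent in $Z=\mathrm{Cay}(\Gamma,\Gamma\setminus(S-S))$. If the conclusion failed, then $h\mapsto0$ and $r\mapsto g_r$ would define a homomorphism from $W_m$ to $Z$, contrary to Corollary~\ref{cor:cayley}.
\end{proof}

\section{Discussion}

We have shown that, in high Cartesian powers, an odd wheel restricts independent sets just as much as $K_4$ does. The following theorem gathers the forms that this takes.

\begin{theorem}
Let $m\ge3$ be odd. Then the following hold:
\begin{enumerate}
\item $I(W_m)=1/4$, and $i(W_m^{\,n})$ converges to this limit exponentially fast.
\item An induced bipartite subgraph of $W_m^{\,n}$ contains at most a proportion $1/2+o(1)$ of the vertices as $n\to\infty$.
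\item $\chi_f(W_m^{\,n})$ tends to $4$ as $n\to\infty$.
\item If $W_m\to X$, then $I(X)\le1/4$. If $X$ is also a normal Cayley graph, then $i(X)\le1/4$.
\end{enumerate}
\end{theorem}

\subsection{Larger hubs}

The natural next case is the join $K_\ell\vee C_m$, in which the hub of the wheel is replaced by a clique of size $\ell$. For odd $m$ this graph has chromatic number $\ell+3$.

\begin{qn}
Is $I(K_\ell\vee C_m)=1/(\ell+3)$ for all $\ell\ge2$ and all odd $m\ge5$?
\end{qn}

Our proof does not answer this. Lemma~\ref{lem:lower} produces a nonzero pair space only when two independent sets together fill more than half of a cube, so it gives no information about densities below $1/4$. To go further, one would need a replacement for this lemma that makes use of the larger cliques.

\end{document}
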